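# Gradient Estimates for the Subelliptic Heat Kernel on Connected Lie Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_t$ be the heat semigroup of a left-invariant sublaplacian on a connected Lie group $G$, and let $K(t)$ be the least constant in
$$|\nabla P_tf|\le K(t)\,P_t(|\nabla f|).$$
We prove that $K(t)$ has exact order $t$, as $t\to\infty$, for every sum of squares on every amenable group of exponential growth. When the spectrum is bounded away from zero, $K(t)$ grows exponentially and is at most $C/p_t(e)$, where $p_t$ is the heat kernel. With the known case of polynomial growth, this classifies all connected Lie groups. In particular, the constant can be taken independent of time only if $G$ has polynomial growth.

## 1. Introduction

H.-Q. Li [Li] discovered that the heat semigroup of the three-dimensional Heisenberg group obeys
$$|\nabla P_tf|\le K\,P_t(|\nabla f|)\tag{1.1}$$
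with one constant $K$ for all times. On a complete Riemannian manifold with $\mathrm{Ric}\ge-\kappa$, the inequality holds with $K=e^{\kappa t}$ [Ba], but no such curvature bound is available for a sublaplacian.

The weaker version of (1.1) with $p$th powers, $p>1$, is due to Driver and Melcher [DM]. Melcher [Me] extended it to all Lie groups, with a constant depending on $t$. Bakry, Baudoin, Bonnefont and Chafaï [BBBC] gave two further proofs of Li's theorem. Eldredge [El] and Hu and Li [HL] proved (1.1) on H-type groups, and [El] raised the question of larger classes. Mao and Zhang [MZ] treated further groups of step two.

The strongest result we know is that of Baudoin and Yang [BY]. Write $K(t)$ for the best constant at time $t$. They show that $K(t)\le Ce^{Ct}$ on every connected Lie group, that $K(t)$ is bounded under polynomial volume growth, and that it decays exponentially on compact groups.

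This article treats the remaining groups, those of exponential growth. For a sum of squares on an amenable group we replace $Ce^{Ct}$ by $Ct$, and we prove a matching lower bound whenever the growth is exponential. In the other remaining cases we show that $K(t)$ does grow exponentially, and we bound it by the reciprocal of the return density. The results apply to elliptic operators too. On the Riemannian manifold Sol, for instance, curvature gives an exponential bound, while the true order is $t$.

As in [BBBC] and [El], we reduce (1.1) to a Cheeger inequality for the heat kernel measure. This reduction (Lemmas 3.1–3.3) is close to [BY, Section 4], which also uses bridge measures and the growth of the kernel in time. We prove it here because we need a form that is uniform in $t$. The main steps come afterwards. A stopping time argument shows that it is enough to test the Cheeger inequality on sets of measure one half. These sets are then handled by a coupling at the diffusive scale, built layer by layer in the exponential radical of $G$.

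## 2. Definitions and notation

Let $G$ be a connected Lie group of positive dimension, with identity $e$ and Lie algebra $\mathfrak g$. Let $X_1,\dots,X_k$ be left-invariant vector fields which generate $\mathfrak g$, and put $\nabla f=(X_1f,\dots,X_kf)$. We write $|g|$ for the Carnot–Carathéodory distance from $e$ to $g$, and $B(r)=\{|g|\le r\}$. Right Haar measure is $dg$, and $V(r)$ is the measure of $B(r)$. By [Gu1, Je], $V$ grows polynomially if every $\operatorname{ad}X$ has purely imaginary spectrum, and exponentially otherwise.

Positive constants $c,C$ may depend on $G$ and the $X_i$, and $a\asymp b$ means $cb\le a\le Cb$. The left translate of a measure $\mu$ by $x$ is $x\mu$. The *overlap* of two measures is the total mass of their minimum.

Let $m$ be a right or a left Haar measure. Thus $dm=\chi\,dg$, with $\chi=1$ or $\chi=(\det\operatorname{Ad})^{-1}$. The *sublaplacian* is
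$$L=-\sum_iX_i^*X_i=\sum_iX_i^2+X_0,\qquad X_0=\sum_i\beta_iX_i,\quad \beta_i=X_i\log\chi,$$
with adjoints taken in $L^2(m)$. The drift $X_0$ vanishes exactly when $m$ is right invariant, and so always on unimodular groups.

Let $P_t=e^{tL}$. Let $\xi_t$ be the associated diffusion started at $e$, and let $\mu_t=p_t\,m$ be its law. Then $P_tf(g)=\int f(gh)\,d\mu_t(h)$ and $\partial_tp_t=Lp_t$. Also $p_{t+s}=p_t*p_s$, where $\varphi*\psi(g)=\int\varphi(gh^{-1})\psi(h)\,dh$. The kernel of $P_t$ with respect to $m$ is
$$\theta(x)p_t(x^{-1}y)=\theta(y)p_t(y^{-1}x)\tag{2.1}$$
for a positive character $\theta$. The two choices of $m$ are related by
$$\mu_t^{\rm left}=e^{-|\beta|^2t/4}\chi^{1/2}\mu_t^{\rm right}.\tag{2.2}$$
By (2.2) and Kesten's criterion (see [Gu2]), the bottom $\lambda_0$ of the spectrum of $-L$ is positive exactly when $G$ is nonamenable or $m$ is not right invariant.

We use only classical heat kernel bounds. Fix any $T\in[1,\infty)$; constants may depend on it. If $G$ has polynomial growth, then $\chi=\theta=1$ and $T=\infty$ is also allowed. For $0<s\le T$,
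$$\frac{c\,e^{-C|g|^2/s}}{V(\sqrt s)}\le p_s(g),\qquad p_s(g)+\sqrt s\,|\nabla p_s(g)|\le\frac{C\,e^{-c|g|^2/s}}{V(\sqrt s)}.\tag{2.3}$$
In the same range $V$ is doubling and $\int e^{-\varepsilon|g|^2/s}dg\le C_\varepsilon V(\sqrt s)$. See [VSC, Chapters VIII and IX], [SC], and the summary in [PV, Section 2]. Characters are bounded by $e^{C|g|}$, so for finite $T$ they are absorbed in the Gaussian factors. We also use the Poincaré inequality [MS]: for each fixed $R$,
$$\inf_{a\in\mathbb R}\int_{B(r)}|f-a|\,dm\le C_R\,r\int_{B(3r)}|\nabla f|\,dm,\qquad r\le R\sqrt T.\tag{2.4}$$

Comparing the two sides of (2.3), we find an integer $A\ge2$ such that, for $s\le s_0:=T/A^2$ and $s\le s'\le As$,
$$p_{As}(h)\ge c\,e^{c|h|^2/s}p_s(h),\qquad|\nabla p_{s'}(h)|\le Cs^{-1/2}p_{A^2s}(h).\tag{2.5}$$
In the same way, $y\mu_s\le Ce^{C|y|^2}\mu_{s+1}$ for one small fixed $s$. Convolving on the right gives
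$$y\mu_t\le Ce^{C|y|^2}\mu_{t+1},\qquad t\ge1,\ y\in G.\tag{2.6}$$

Let $\mathcal C$ consist of the $f\in C^1(G)$ with $|f|+|\nabla f|\le Me^{a|g|^{2-\varepsilon}}$ for some $M,a$ and $\varepsilon\in(0,1)$. It contains the class used in [El]. Each $\mu_t$ has Gaussian tails, so $P_t$ is defined on $\mathcal C$. Let $K(t)$ be the least constant for which (1.1) holds at time $t$ for all $f\in\mathcal C$.

**Theorem 2.1.** *$K(t)$ is bounded on bounded intervals. For $t\ge1$ the following hold.*

*(a) If $G$ is compact, then $K(t)\asymp e^{-\lambda_1t}$, where $\lambda_1$ is the first positive eigenvalue of $-L$.*

*(b) If $G$ is noncompact and has polynomial growth, then $K(t)\asymp1$.*

*(c) If $G$ is amenable and has exponential growth, and $m$ is right invariant, then*
$$K(t)\asymp t.$$

*(d) If $G$ is nonamenable, or $m$ is not right invariant, then*
$$c\,e^{ct}\le K(t)\le C/p_t(e).$$
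*On the hyperbolic plane this upper bound is the exact order.*

The four cases are exhaustive. Local boundedness and the upper bounds in (a) and (b) are due to Baudoin and Yang, and are recovered along the way. Our contribution is (c) and (d).

By left invariance it is enough to prove upper bounds at $e$. There (2.1) gives, for every constant $a$,
$$\nabla P_tf(e)=\int(f(g)-a)\,(\nabla\log p_t)(g^{-1})\,d\mu_t(g).\tag{2.7}$$
Lemma 3.2 below justifies the differentiation and shows that $P_t\mathcal C\subset\mathcal C$. Hence $K(t+s)\le K(t)K(s)$. Finally, let $H(t)$ be the least constant in the Cheeger inequality
$$\inf_a\int|f-a|\,d\mu_t\le H(t)\int|\nabla f|\,d\mu_t,\qquad f\in\mathcal C.$$

## 3. Proof of the gradient estimate

This section proves the upper bounds in Theorem 2.1. The first step compares the heat kernel at nearby times.

**Lemma 3.1.** *Let $s\le s_0$, let $n\ge1$ be an integer, and put $v=|g|/(n\sqrt s)$.*

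*(i) If $v\le v_1$, then $p_{(n+1)s}(g)\le C(v_1)\,p_{ns}(g)$.*

*(ii) There is a constant $v_0$ such that $p_{(n+A-1)s}(g)\ge2p_{ns}(g)$ whenever $v\ge v_0$.*

*Proof.* Cut a geodesic from $e$ to $g$ into $n$ equal arcs, with endpoints $g_j$. By (2.3), the diffusion passes in time $s$ from any point of $g_{j-1}B(\sqrt s)$ into $g_jB(\sqrt s)$ with probability at least $e^{-C(1+v^2)}$. Use this $n-1$ times, and use the pointwise lower bound for the last step. This gives
$$p_{ns}(g)\ge V(\sqrt s)^{-1}e^{-Cn(1+v^2)}.$$
If the characters are nontrivial, then $T<\infty$ and they cost only a factor $e^{-Cn(1+v)}$.

For small $\varepsilon$, the function $\varphi=e^{\varepsilon|\cdot|^2/s}p_s$ satisfies $\varphi\le C/V(\sqrt s)$ and $\int\varphi\,dg\le C$. Hence $\varphi^{*n}\le C^n/V(\sqrt s)$. Let $h_1,\dots,h_n$ be the successive increments of $\xi$ over time $s$, conditioned on $\xi_{ns}=g$. Then
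$$\mathbb E\,e^{\varepsilon\sum|h_i|^2/s}=\varphi^{*n}(g)/p_{ns}(g)\le e^{Cn(1+v^2)},$$
and Jensen's inequality gives
$$\frac1n\sum_i\mathbb E|h_i|^2\le C(1+v^2)s.\tag{3.1}$$

For (i), apply (3.1) with $n+1$ steps. For some $i\le n$ and some $M=M(v_1)$, we have $|h_ih_{i+1}|\le M\sqrt s$ with probability at least $\frac12$. On $B(M\sqrt s)$ we have $p_{2s}\le C_Mp_s$. Therefore
$$\tfrac12p_{(n+1)s}(g)\le p_s^{*(i-1)}*\big(1_{B(M\sqrt s)}p_{2s}\big)*p_s^{*(n-i)}(g)\le C_M\,p_{ns}(g).$$

For (ii), let $v\ge1$ and note that $\frac1n\sum|h_i|\ge v\sqrt s$. Apply the Paley–Zygmund inequality, with a uniformly chosen index. By (3.1), some $i$ satisfies $\mathbb P(|h_i|\ge v\sqrt s/2)\ge c$. Replace the $i$th factor of $p_s^{*n}$ by $p_{As}$ and use (2.5). We obtain $p_{(n+A-1)s}(g)\ge ce^{cv^2}p_{ns}(g)$. ∎

We have $p_{(n-1)s+s'}(g)=\int\theta(y)p_{s'}(y^{-1}g)\,d\mu_{(n-1)s}(y)$. So (2.5) and repeated use of (i) show that, for $v\le v_1$ and $ns\le t'\le(n+A-1)s$,
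$$|\nabla p_{t'}(g)|\le Cs^{-1/2}p_{(n-1+A^2)s}(g)\le C(v_1)s^{-1/2}p_{ns}(g).\tag{3.2}$$

**Notation.** Put $r_t=\sqrt{\min(t,T)}$ and $\Lambda_t(g)=1/r_t+|g|/t$.

**Lemma 3.2.** *For all $t>0$, $|\nabla\log p_t|\le C\Lambda_t$.*

*Proof.* Take $n=\lceil A^2t\Lambda_t(g)^2\rceil$ and $s=t/n$. Then $s\le s_0$, $v\le1$ and $s^{-1/2}\le2A\Lambda_t(g)$. Apply (3.2). ∎

**Lemma 3.3.** *There is a constant $R$ such that, for all $t>0$ and $f\in\mathcal C$,*
$$\int\Lambda_t|f|\,d\mu_t\le C\int|\nabla f|\,d\mu_t+\frac C{r_t}\int_{B(Rt/r_t)}|f|\,d\mu_t.$$

*Proof.* Let $\rho\ge Rt/r_t$, so that $\rho^2/t\ge R^2$. Put $n=\lfloor\rho^2/(4v_0^2t)\rfloor$ and $s=t/n$. For large $R$ we have $n\ge1$ and $s\le8v_0^2t^2/\rho^2\le s_0$. On the shell $\Sigma=\{\rho/2\le|g|\le4\rho\}$ we have $v_0\le v\le12v_0$.

Let $q=\int_t^{t+(A-1)s}p_{t'}\,dt'$. By Lemma 3.1(ii) and (3.2), on $\Sigma$,
$$Lq=p_{t+(A-1)s}-p_t\ge p_t,\qquad|\nabla q|\le C(t/\rho)\,p_t.$$
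Choose a Lipschitz cutoff $\phi$ supported in $\Sigma$, equal to $1$ on $\{\rho\le|g|\le2\rho\}$, with $0\le\phi\le1$ and $|\nabla\phi|\le2/\rho$. Integrating $\phi|f|\,Lq$ by parts yields
$$\frac\rho t\int_{\rho\le|g|\le2\rho}|f|\,d\mu_t\le C\int_\Sigma\Big(|\nabla f|+\frac{|f|}\rho\Big)d\mu_t.$$
On $\Sigma$ we have $\Lambda_t\asymp\rho/t$ and $1/\rho\le2R^{-2}\Lambda_t$. Summing over $\rho=2^jRt/r_t$, $j\ge0$, gives
$$\int_{|g|\ge Rt/r_t}\Lambda_t|f|\,d\mu_t\le C\int|\nabla f|\,d\mu_t+CR^{-2}\int\Lambda_t|f|\,d\mu_t,$$
with $C$ independent of $R$. On the remaining ball, $\Lambda_t\le(1+R)/r_t$. Add the two parts, and take $R$ large enough to absorb the last term. ∎

**Corollary 3.4.** *For all $t>0$, $K(t)\le C(1+H(t)/r_t)$. For $t\le T$, $K(t)\le C$ and $H(t)\le C\sqrt t$.*

*Proof.* By (2.7) and Lemma 3.2, $|\nabla P_tf(e)|\le C\int\Lambda_t|f-a|\,d\mu_t$. Lemma 3.3 then gives the first assertion. If $t\le T$, then $p_t\asymp V(\sqrt t)^{-1}$ on $B(3R\sqrt t)$. So Lemma 3.3 and (2.4) give $\inf_a\int\Lambda_t|f-a|\,d\mu_t\le C\int|\nabla f|\,d\mu_t$, and the other two assertions follow. ∎

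Since $T$ is arbitrary, $K$ is locally bounded. Taking $T=\infty$ gives the upper bound in (b). If $G$ is compact and $t\ge2$, use the boundedness of $P_1:L^1\to L^2$ and of $\nabla P_1:L^2\to L^\infty$, followed by (2.4) and $p_t\ge\min p_1$. This gives
$$|\nabla P_tf|\le Ce^{-\lambda_1t}\inf_a\|f-a\|_1\le Ce^{-\lambda_1t}P_t|\nabla f|,$$
which is the upper bound in (a).

From now on $T$ is finite, and we must estimate $H(t)$ for large $t$. The next lemma allows us to make an additive error in doing so. Under convexity assumptions, a reduction to sets of measure one half is known from the work of E. Milman [Mi]. Here it comes from the Markov property instead.

**Lemma 3.5.** *Suppose that, for all $0<\tau\le t$ and all $F\in\mathcal C$ with $0\le F\le1$,*
$$\operatorname{Var}_{\mu_\tau}F\le\frac18+\Gamma\int|\nabla F|\,d\mu_\tau.\tag{3.3}$$
*Then $H(t)\le8\Gamma$.*

*Proof.* Take such an $F$ with $\int F\,d\mu_t\le\frac12$. The process $P_{t-s}F(\xi_s)$, $0\le s\le t$, is continuous, starts at a value at most $\frac12$, and ends at $F(\xi_t)$. Let $\sigma$ be the first time it equals $\frac12$. Then $\sigma<t$ whenever $F(\xi_t)=1$.

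On $\{\sigma<t\}$, apply (3.3) to $F(\xi_\sigma\,\cdot)$ with $\tau=t-\sigma$. This function has mean $\frac12$, so its variance is $\frac14-P_\tau(F-F^2)(\xi_\sigma)$. Thus
$$\tfrac18\le P_{t-\sigma}\big(\Gamma|\nabla F|+F-F^2\big)(\xi_\sigma).$$
Take expectations on $\{\sigma<t\}$. The strong Markov property gives
$$\mu_t(F=1)\le8\int\big(\Gamma|\nabla F|+F-F^2\big)\,d\mu_t.\tag{3.4}$$

Now let $f\in\mathcal C$ have median $0$ under $\mu_t$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[\varepsilon,\infty)$. Apply (3.4) to $F=\psi(f-a)$ and integrate over $a\ge0$:
$$\int(f-\varepsilon)_+\,d\mu_t\le8\Gamma\int_{f>0}|\nabla f|\,d\mu_t+8\varepsilon.$$
Let $\varepsilon\to0$, and add the same inequality for $-f$. ∎

For $0\le F\le1$ we have $\operatorname{Var}_{\mu_\tau}F\le\inf_a\int|F-a|\,d\mu_\tau$. So Corollary 3.4 gives (3.3), with a constant $\Gamma$, on any bounded range of $\tau$. For large $\tau$ we follow $F$ along the path of the diffusion.

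**Lemma 3.6.** *Let $\varepsilon>0$, and let $\tau=t+n\ge1$ with $t>0$ and $n\ge0$ an integer. Let $\nu\le\mu_t$ be a positive measure of mass at least $1-\varepsilon$, with $\nu\le M_j\mu_{\tau-j}$ for $0\le j<n$. Then, for $F\in\mathcal C$ with $0\le F\le1$,*
$$\mathbb E|F(\xi_\tau)-F(\xi_t)|\le2\varepsilon+C_\varepsilon\Big(\sum_jM_j\Big)\int|\nabla F|\,d\mu_\tau.$$

*Proof.* Write $\xi_{t+j}=\xi_th_1\cdots h_j$, with independent $h_i$ of law $\mu_1$. The variable $|\xi_t|+\sum_{i\le n}|h_i|$ has mean at most $C\tau$. It is therefore at most $D\tau$, where $D=C/\varepsilon$, outside an event of probability $\varepsilon$.

Discard that event, and replace the law of $\xi_t$ by $\nu$. The total error is at most $2\varepsilon$. Since $\nu*\mu_j\le M_j\mu_\tau$, telescoping bounds what remains by
$$\sum_jM_j\iint_{|g|+|h|\le D\tau}|F(gh)-F(g)|\,d\mu_\tau(g)\,d\mu_1(h).$$

Fix $h$ and a unit speed geodesic $\gamma$ from $e$ to $h$. Then $|F(gh)-F(g)|\le\int_0^{|h|}|\nabla F|(g\gamma_s)\,ds$. The curve $g\gamma$ stays in $B(D\tau)$, so Lemma 3.2 gives
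$$(p_\tau\chi)(g)\le e^{C_\varepsilon|h|}(p_\tau\chi)(g\gamma_s).$$
By the right invariance of $dg$, the integral in $g$ is at most $|h|e^{C_\varepsilon|h|}\int|\nabla F|\,d\mu_\tau$. This is integrable against $\mu_1$. ∎

*Proof of the upper bound in (d).* Write $\tau\ge1$ as $t+n$ with $t\in[1,2)$. Take $\varepsilon=1/24$. Let $\nu$ be the restriction of $\mu_t$ to a fixed ball $B(R)$ of mass at least $1-\varepsilon$.

By Lemma 3.2, $p_s\asymp p_s(e)$ on $B(3R)$, uniformly in $s\ge1$. Also $e^{\lambda_0s}p_s(e)$ is nonincreasing, because $p_s(e)=\|p_{s/2}\|_{L^2(m)}^2$. So Lemma 3.6 applies with $M_j=Ce^{-\lambda_0j}/p_\tau(e)$, and $\sum M_j\le C/p_\tau(e)$. By (2.4), there is $a\in[0,1]$ with
$$\mathbb E|F(\xi_t)-a|\le\varepsilon+C\int_{B(3R)}|\nabla F|\,dm\le\varepsilon+\frac C{p_\tau(e)}\int|\nabla F|\,d\mu_\tau.$$
Adding the two estimates gives (3.3) with $\Gamma=C/p_\tau(e)$, which increases with $\tau$. Lemma 3.5 and Corollary 3.4 finish the proof. ∎

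We turn to amenable groups. Lifting functions to the universal cover preserves $\mathcal C$, $P_t$ and $\nabla$. So for the rest of this section we assume that $G$ is simply connected and amenable, and that $L=\sum X_i^2$.

We need some structure theory. The group $G$ is the semidirect product of its radical, with Lie algebra $\mathfrak r$, and a compact semisimple group. The ideal $[\mathfrak g,\mathfrak r]$ is nilpotent. It acts as zero in every irreducible finite-dimensional representation, and hence nilpotently in every finite-dimensional representation [Bo, §5.3].

By Schur's lemma, the radical acts in an irreducible real representation by real or complex scalars. For a suitable Euclidean norm, $g$ therefore acts as a similarity of ratio $e^{u(g)}$. We call the homomorphism $u:G\to\mathbb R$ the *weight* of the representation. Since the $X_iu$ are constants, $u(\xi_t)$ is a multiple of a driftless Brownian motion.

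Consider the weights of the composition factors of $\operatorname{Ad}$, and choose $Z\in\mathfrak g$ with $du(Z)\ne0$ for each nonzero one. Decompose $\mathfrak g=\bigoplus_a\mathfrak g_a$ according to the real parts $a$ of the eigenvalues of $\operatorname{ad}Z$. Then $[\mathfrak g_a,\mathfrak g_{a'}]\subset\mathfrak g_{a+a'}$.

Let $\mathfrak n$ be the subalgebra generated by the $\mathfrak g_a$ with $a\ne0$. It is an ideal. It lies in $[\mathfrak g,\mathfrak r]$, since $\operatorname{ad}Z$ has imaginary spectrum on $\mathfrak g/[\mathfrak g,\mathfrak r]$. Thus $N=\exp\mathfrak n$ is a closed nilpotent normal subgroup; it is the exponential radical, which goes back to [Gu2]. Write $N=N_1\supset N_2\supset\cdots$ for its lower central series, with Lie algebras $\mathfrak n_j$. Two properties follow from the construction.

- The group $Q=G/N$ has polynomial growth, because its weights vanish at $Z$ and hence vanish. We write $\bar g$ for the image of $g$ in $Q$.
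- $G$ acts on $W=\mathfrak n/\mathfrak n_2$ through $Q$, and $W$ is spanned by the images of the $\mathfrak g_a$ with $a\ne0$.

By Ado's theorem, $G$ has a representation $\pi$ with injective differential. Set
$$\ell(g)=|\bar g|+\log\max\big(\|\pi(g)\|,\|\pi(g)^{-1}\|\big).$$
This function is nonnegative, subadditive and invariant under inversion. We claim that
$$\|Y\|\le Ce^{C\ell(\exp Y)}\quad(Y\in\mathfrak n),\qquad\mathbb E\,\ell(\xi_t)\le C\sqrt t\quad(t\ge1).\tag{3.5}$$
The first bound holds because $d\pi(Y)$ is a fixed polynomial in the unipotent matrix $\pi(\exp Y)$.

For the second, (2.3) on $Q$ gives $\mathbb E|\bar\xi_t|\le C\sqrt t$. Put $\pi$ in block triangular form, with irreducible diagonal blocks of weights $u_1,\dots,u_d$. Write $\xi_t=h_1\cdots h_n$, using $n=\lceil t\rceil$ equal time steps. Each block of $\pi(h_1)\cdots\pi(h_n)$ is a sum of at most $(Cn)^d$ products. Each product consists of fewer than $d$ off-diagonal blocks and at most $d$ runs of diagonal blocks, and a run has norm $e^{u_i(\xi_{s'})-u_i(\xi_s)}$. Hence
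$$\log\|\pi(\xi_t)\|\le C\Big(1+\log n+\max_j|h_j|+\max_{i,\ s\le t}|u_i(\xi_s)|\Big).$$
The right side has mean at most $C\sqrt t$. The same argument applies to the dual representation, and (3.5) follows.

**Proposition 3.7.** *For each $D$ there is $c>0$ such that, for all sufficiently large $t$, the overlap of $x\mu_t$ and $\mu_{t'}$ is at least $c$ whenever $\ell(x)\le D\sqrt t$ and $t\le t'\le2t$.*

*Proof.* Say that two measures *overlap modulo $N_j$* if their images in $G/N_j$ have overlap at least $c(D)>0$.

**Claim.** *Let $j\ge1$ and fix $D$. If $t$ is large and $x=\exp Y$, with $Y\in\mathfrak n_j$ and $\|Y\|\le e^{D\sqrt t}$, then $x\mu_t$ and $\mu_t$ overlap modulo $N_{j+1}$.*

Assume the claim. Choose $J$ with $N_J=\{e\}$, and put $s=t/J$. By (2.3) on $Q$, the measures $x\mu_s$ and $\mu_{s+t'-t}$ overlap modulo $N_1$.

Suppose that $x\mu_{js}$ and $\mu_{js+t'-t}$ overlap modulo $N_j$. Couple random elements $y,y'$ with these laws so that $y'^{-1}y\in N_j$ with probability at least $c$. By (3.5), with probability at least $c/2$ we have in addition $\|\log(y'^{-1}y)\|\le e^{D'\sqrt s}$, for a suitable $D'$. For each such pair, the claim says that $y\mu_s$ and $y'\mu_s$ overlap modulo $N_{j+1}$. Averaging gives the induction hypothesis for $j+1$. The case $j=J$ is the proposition.

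*Proof of the claim.* We work in $G/N_{j+1}$, so that $\mathfrak n_j$ is central in $\mathfrak n$. The plan is to insert a bounded number of small Gaussian perturbations into the path, at places where conjugation makes their effect large.

*Step 1: inserting perturbations.* Let $\zeta,\zeta_1,\zeta_2,\dots$ be independent standard normal variables, independent of $\xi$. We have $|\exp U|\le C(1+\|U\|)$. So by (2.6) there is $\varepsilon_0>0$ such that
$$\operatorname{law}\big(\exp(\zeta U)\,\xi_s\big)\le C\mu_{s+1}\qquad(\|U\|\le\varepsilon_0,\ s\ge1).\tag{3.6}$$

Let $I$ be the number of perturbations, which will depend only on $G$. Define $\tau$ by $t=(I+1)\tau+I$, and let $\eta_i=\xi_{(i-1)\tau}^{-1}\xi_{i\tau}$. Let $U_i\in\mathfrak n$ be a measurable function of $\xi_{i\tau}$ with $\|U_i\|\le\varepsilon_0$. Put
$$\begin{aligned}\Xi&=\eta_1\exp(\zeta_1U_1)\,\eta_2\cdots\exp(\zeta_IU_I)\,\eta_{I+1}\\&=\exp(\zeta_1\operatorname{Ad}_{\xi_\tau}U_1)\cdots\exp(\zeta_I\operatorname{Ad}_{\xi_{I\tau}}U_I)\,\xi_{(I+1)\tau}.\end{aligned}\tag{3.7}$$
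Apply (3.6) conditionally, starting from the last perturbation. This gives $\operatorname{law}(\Xi)\le C^I\mu_t$. It therefore suffices to bound from below the overlap of the laws of $\Xi$ and $x\Xi$.

Constants $D_1$ and then $D_2$ will be taken large in terms of $D$. Set $R=e^{D_1\sqrt t}$. For each $i$ we shall prescribe a target $z_i\in\{e,\exp(\pm D_2\sqrt t\,\bar Z)\}$ in $Q$. Let $\Omega$ be the event that $|z_i^{-1}\bar\xi_{i\tau}|\le\sqrt t$ for all $i$. By (2.3) on $Q$, $\mathbb P(\Omega)\ge c(D_2)>0$. We set $U_i=0$ when the $i$th target is missed, and describe $U_i$ when it is met.

*Step 2: perturbations of the first kind.* Choose a basis $E_1,\dots,E_d$ of $W$, each vector lying in the image of some $\mathfrak g_a$ with $a\ne0$. Declare this basis orthonormal. For such a vector $E$, take $z_i=\exp(\operatorname{sgn}(a)D_2\sqrt t\,\bar Z)$. Then
$$\|\operatorname{Ad}_{\xi_{i\tau}}^{-1}E\|\le Ce^{C\sqrt t-|a|D_2\sqrt t/2}.$$
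For large $D_2$ we can therefore choose $U_i$, of norm at most $\varepsilon_0$, with $\operatorname{Ad}_{\xi_{i\tau}}U_i\equiv RE$ modulo $\mathfrak n_2$.

A run of $d$ such perturbations, one for each basis vector, contributes a factor $b\in N$ to the second line of (3.7). Given a path in $\Omega$, the image of $b$ in $W$ is Gaussian with covariance $R^2\,\mathrm{Id}$.

If $j=1$, use one run and take $D_1$ large. A standard Gaussian measure and its translate by a vector of length at most $1$ have overlap at least $\frac12$. So the laws of $\Xi$ and $x\Xi$ have overlap at least $\frac12\mathbb P(\Omega)$, as required.

*Step 3: perturbations of the second kind.* Let $j\ge2$, and let $U$ belong to a fixed basis of $\mathfrak n_{j-1}$. Take $z_i=e$, and write measurably $\xi_{i\tau}=n_iw_i$ with $n_i\in N$ and $|w_i|\le\sqrt t$. Set $U_i=\delta\operatorname{Ad}_{w_i}^{-1}U$, where $\delta=e^{-C_0\sqrt t}$. A constant $C_0$ independent of $D_1$ and $D_2$ ensures that $\|U_i\|\le\varepsilon_0$.

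Since $\mathfrak n_{j+1}=0$, the bracket $W\times\mathfrak n_{j-1}\to\mathfrak n_j$ is well defined. Writing $\hat n_i$ for the image of $n_i$ in $W$, we have
$$\operatorname{Ad}_{\xi_{i\tau}}U_i=\delta\big(U+[\hat n_i,U]\big).$$

For each $U$, use a string of factors $a_0b_1a_1\cdots b_da_d$, in which the $a_l$ are of the second kind and the $b_l$ are runs from Step 2. Concatenate these strings, and move all the factors $b_l$ to the right by conjugation. On $\Omega$ we obtain
$$\Xi=\prod_U\prod_{l=0}^d\exp\Big(\zeta_{U,l}\,\delta\big(U+[y_{U,l},U]\big)\Big)\cdot g.\tag{3.8}$$
Here $g\in G$ and $y_{U,l}\in W$ depend only on the path and the runs. The difference $y_{U,l}-y_{U,l-1}$ is the image of the intervening run plus a function of the path.

*Step 4: producing $x$.* Given the path, the $d$ differences belonging to one $U$ are independent Gaussian vectors with covariance $R^2\,\mathrm{Id}$. The probability that one of them is within $\varepsilon R$ of the span of the others is at most $\varepsilon$. Fix $\varepsilon$ small. With probability at least $\frac12$, all these distances exceed $\varepsilon R$, for all $U$. On that event, for each $U$, every $w\in W$ is a combination of the differences with coefficients of size at most $C\|w\|/R$.

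Since $[W,\mathfrak n_{j-1}]$ spans $\mathfrak n_j$, we can write $Y=\sum_U[w_U,U]$ with $\|w_U\|\le C\|Y\|$. Hence there are numbers $\alpha_{U,l}$, depending only on the path and the runs, such that
$$Y=\sum_{U,l}\alpha_{U,l}\,\delta\,[y_{U,l},U],\qquad\sum_l\alpha_{U,l}=0\ \text{ for each }U,\qquad\|\alpha\|\le\frac{C\|Y\|}{\delta R}.$$
Take $D_1$ so large that $\|\alpha\|\le1$.

The factors of (3.8) with the same $U$ commute, and $\mathfrak n_j$ is central in $\mathfrak n$. Therefore replacing $\zeta_{U,l}$ by $\zeta_{U,l}+\alpha_{U,l}$ turns $\Xi$ into $x\Xi$. The two laws thus have overlap at least $\frac14\mathbb P(\Omega)$. ∎

We next turn this overlap into the uniform domination needed in Lemma 3.6.

**Lemma 3.8.** *There is $\delta_0\in(0,1)$ with the following property. For each $\varepsilon>0$ there is $M$ such that, for every $t>0$, some positive measure $\nu\le\mu_t$ of mass at least $1-\varepsilon$ satisfies $\nu\le M\mu_{t'}$ for all $t'\in[t,(1+\delta_0)t]$.*

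*Proof.* Use Proposition 3.7 for large $s$, and (2.3) for bounded $s$. They give $c\in(0,1)$ such that $\|P_{2s}-P_s\|\le2-c$ on $L^1(m)$ for all $s>0$.

We follow the argument of Beurling [Be] and Kato [Ka]. Let $z=r+i\omega$ with $r>0$ and $\omega\ne0$. Put $s=\pi/|\omega|$ and $\vartheta=e^{-rs}$. Then
$$(2-\vartheta P_s)(1+\vartheta P_s)=2+\vartheta P_s-\vartheta^2P_{2s},$$
$$\|\vartheta P_s-\vartheta^2P_{2s}\|\le\vartheta(1-\vartheta)+\vartheta^2(2-c)\le2-c.$$
So $\|(1+\vartheta P_s)^{-1}\|\le3/c$. From $(z-L)\int_0^se^{-zs'}P_{s'}\,ds'=1+\vartheta P_s$ we get $\|(z-L)^{-1}\|\le C/|\omega|$.

For a bounded $C_0$ semigroup, this resolvent bound implies $\sup_s\|sLP_s\|<\infty$ [EN, Theorem II.4.6]. Hence $\|\partial_sp_s\|_1=\|LP_{s/2}p_{s/2}\|_1\le C/s$. For small $\delta_0$ and every $s$, the function
$$q=\inf\{p_{s'}:s\le s'\le(1+4\delta_0)s\}\ \ge\ p_s-\int_s^{(1+4\delta_0)s}|\partial_{s'}p_{s'}|\,ds'$$
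therefore has integral at least $\frac12$.

Take $s=t/J$, and expand $p_t=(q+(p_s-q))^{*J}$ into $2^J$ words. Let the density of $\nu$ be the sum of the words containing at least $J/4$ factors $q$. For $J=J(\varepsilon)$ large, its mass is at least $1-\varepsilon$. Each factor $q$ is bounded by $p_{s'}$ for any $s'\in[s,(1+4\delta_0)s]$, and each other factor is bounded by $p_s$. So each retained word is at most $p_{t'}$, for every $t'\in[t,(1+\delta_0)t]$. Take $M=2^J$. ∎

*Proof of the upper bound in (c).* Let $\tau$ be large, $n=\lfloor\delta_0\tau/2\rfloor$ and $t=\tau-n$. Then $\tau\le(1+\delta_0)t$. By (3.5), there is $D$ such that $S=\{\ell\le D\sqrt t\}$ has $\mu_t(S)\ge31/32$. Since $n\asymp t$, Proposition 3.7 shows that $x\mu_n$ and $y\mu_n$ have overlap at least some $c_1>0$ for all $x,y\in S$.

Let $0\le F\le1$, and put $\Delta(x)=\int|F(xh)-F(x)|\,d\mu_n(h)$. Integrate the triangle inequality against the common part of $x\mu_n$ and $y\mu_n$:
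$$c_1|F(x)-F(y)|\le\Delta(x)+\Delta(y),\qquad x,y\in S.$$
Let $\mathcal E=\int\Delta\,d\mu_t=\mathbb E|F(\xi_\tau)-F(\xi_t)|$, and let $\xi'$ be an independent copy of $\xi$. Then
$$\operatorname{Var}_{\mu_\tau}F\le\tfrac12\mathbb E|F(\xi_\tau)-F(\xi'_\tau)|\le\mathcal E+\tfrac12\mathbb E|F(\xi_t)-F(\xi'_t)|\le\tfrac1{32}+(1+c_1^{-1})\mathcal E.$$

Lemmas 3.6 and 3.8 give $\mathcal E\le2\varepsilon+C_\varepsilon Mn\int|\nabla F|\,d\mu_\tau$. Choose $\varepsilon$ with $2\varepsilon(1+c_1^{-1})\le\frac1{16}$. Then (3.3) holds with $\Gamma=C\tau$. By Lemma 3.5,
$$H(t)\le Ct,\qquad t\ge1,\tag{3.9}$$
and Corollary 3.4 gives $K(t)\le Ct$. ∎

## 4. The optimal constant $K(t)$

We now prove the lower bounds. Integration along a geodesic gives
$$|P_tf(x)-P_tf(e)|\le K(t)\,|x|\sup_{B(|x|)}P_t|\nabla f|.\tag{4.1}$$

For (a), take an eigenfunction with eigenvalue $\lambda_1$, and evaluate (1.1) where $|\nabla f|$ is largest.

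For (b), let $f(g)=\int|yg|\,\varphi(y)\,dy$, where $\varphi$ is a smooth compactly supported probability density. Then $|\nabla f|\le1$, and $P_tf(x)-|x|$ is bounded in $x$. Letting $|x|\to\infty$ in (4.1) gives $K(t)\ge1$.

For (c) and (d) it is enough to consider integer times, because $K(\lceil t\rceil)\le CK(t)$.

Suppose first that $G$ is amenable and has exponential growth, so that $\mathfrak n\ne0$. Let $E=\mathfrak n/\mathfrak n'$ be any irreducible quotient of $W$. Its weight $u$ is nonzero. In $\mathfrak g/\mathfrak n'$, the image of $\mathfrak g_0$ is a subalgebra complementary to the abelian ideal $E$. So the universal cover of $G$ maps onto $E\rtimes Q$.

An element $g=(b,q)$ of $E\rtimes Q$ acts on $E$ by $y\mapsto a(q)y+b$, where $a(q)$ is a similarity of ratio $e^{u(q)}$. A central element of the cover commutes with all translations and with a strict contraction, so it acts trivially. The action therefore descends to $G$. In particular $b$ and $u$ are functions on $G$, and their law along $\xi$ can be computed on $E\rtimes Q$.

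Our test function is $f=\phi(b)\psi(u)$, with smooth $\phi$ and $\psi$ taking values in $[0,1]$. We take $\phi=1$ for $\|b\|\le1$ and $\phi=0$ for $\|b\|\ge2$. We take $\psi=1$ for $u\le0$ and $\psi=0$ for $u\ge1$. Since $\|X_ib\|\le Ce^u$,
$$|\nabla f|\le Ce^u\,1_{\{\|b\|\le2,\ u\le1\}}.\tag{4.2}$$

Let $(b_j,q_j)$ be the increments of $\xi$ over unit times. Put $S_j=u(\xi_j)$ and $S_n^*=\max_{0\le j\le n}S_j$. Then
$$b(\xi_n)=\sum_{j=0}^{n-1}a(q_1\cdots q_j)b_{j+1},\qquad\|b(\xi_n)\|\le\Sigma_n:=\sum_{j=0}^{n-1}e^{S_j}\|b_{j+1}\|.$$
All moments of $\|b_1\|$ are finite, since $\|b(g)\|\le Ce^{C|g|}$.

**Proposition 4.1.** *In case (c), $K(n)\ge cn$.*

*Proof.* Here $S$ is a centered nondegenerate Gaussian random walk. We use the ballot estimates (see [AS, Appendix]): for $y\ge0$ and $n\ge0$,
$$\mathbb E\big[e^{\sigma(S_n-y)};\,S_n^*\le y\big]\le C(1+y)(1+n)^{-\frac12-2\sigma},\qquad\sigma\in\{0,\tfrac12\}.\tag{4.3}$$
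The case $\sigma=\frac12$ follows by summing over $i\ge0$ the bound
$$\mathbb P\big(S_n^*\le y,\ y-S_n\in[i,i+1]\big)\le C(1+y)(1+i)(1+n)^{-3/2}.$$

We first show that, for each $R$ and both values of $\sigma$,
$$\mathbb E\big[e^{\sigma S_n};\,\|b(\xi_n)\|\le R\big]\le C_R\,n^{-\frac12-2\sigma}.\tag{4.4}$$
The mechanism is the one behind the local limit theorem on the affine group [LP].

Right Haar measure on $E\rtimes Q$ is $db\,dq$. Let $\bar p_1$ be the heat kernel of $Q$. By (2.3), the conditional density of $b_1$ given $q_1=q$ is at most $\Theta(q)=Ce^{-c|q|^2}/\bar p_1(q)$. Note that
$$\mathbb E\big[\Theta(q_1)e^{|S_1|}\big]=C\int_Qe^{-c|q|^2+|u(q)|}\,dq<\infty.$$

Condition on all the $q_i$, and let $j$ maximize $S_0,\dots,S_{n-1}$. The $b_i$ remain independent, and $S_j\ge0$. Integrating out $b_{j+1}$ alone bounds the conditional probability of $\|b(\xi_n)\|\le R$ by $C_R\Theta(q_{j+1})e^{-S_j}$. Splitting the walk at time $j$, we see that the left side of (4.4) is at most
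$$C_R\sum_{j=0}^{n-1}\mathbb E\big[e^{-S_j/2};\,S_j=S_j^*\big]\;\mathbb E\big[\Theta(q_1)e^{\sigma S_{n-j}};\,S^*_{n-j-1}\le0\big].$$

By time reversal and symmetry, the first factor equals $\mathbb E[e^{S_j/2};S_j^*\le0]$, which is at most $C(1+j)^{-3/2}$. The second factor is at most $C(n-j)^{-\frac12-2\sigma}$. This is clear if $n-j=1$. Otherwise, integrate out the last step, condition on $q_1$, and use (4.3) with $y=-S_1$. Summing over $j$ proves (4.4).

By (4.2) and (4.4), there is a constant $C_1$ such that, for every $r$,
$$P_nf(e)\le C_1n^{-1/2},\qquad\sup_{B(r)}P_n|\nabla f|\le C_r\,n^{-3/2}.\tag{4.5}$$

Next let $y\ge1$, and choose $x\in G$ with $b(x)=0$ and $u(x)=-2y$. Then $f(x\xi_n)=1$ whenever $S_n^*\le y$ and $\Sigma_n\le e^{2y}$. For $n\ge y^2$, the reflection principle for Brownian motion gives $\mathbb P(S_n^*\le y)\ge cyn^{-1/2}$.

To control $\Sigma_n$, apply (4.3) with $\sigma=0$ after time $j+1$, and then with $\sigma=\frac12$ up to time $j$:
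$$\begin{aligned}\mathbb E[\Sigma_n;\,S_n^*\le y]&\le C\sum_{j<n}(n-j)^{-1/2}\,\mathbb E\big[e^{S_j}(1+y-S_j);\,S_j^*\le y\big]\\&\le Cye^y\sum_{j<n}(n-j)^{-1/2}(1+j)^{-3/2}\le Cye^yn^{-1/2}.\end{aligned}$$
By Markov's inequality, $P_nf(x)\ge(c-Ce^{-y})\,y\,n^{-1/2}$.

Fix $y$ so large that this is at least $(C_1+1)n^{-1/2}$. Then (4.1) and (4.5) give $n^{-1/2}\le CK(n)n^{-3/2}$ for all $n\ge y^2$. Smaller $n$ are covered by the bound $K\ge1$, whose proof applies to every noncompact group. ∎

**Proposition 4.2.** *In case (d), $K(n)\ge ce^{cn}$.*

*Proof.* *Case 1: $G$ is amenable and $X_0\ne0$.* We have $\operatorname{tr}\operatorname{ad}X_0=-|\beta|^2<0$, while $\operatorname{ad}X_0$ has imaginary spectrum on $\mathfrak g/\mathfrak n$. Its eigenvalues on $\mathfrak n$ are sums of its eigenvalues on $W$. So some eigenvalue on $W$ has negative real part.

The decomposition of $W$ by the real parts of these eigenvalues is $\mathfrak g$-invariant, because $\mathfrak g$ acts through $\mathfrak g/\mathfrak n$. We may therefore choose the quotient $E$ so that $du(X_0)<0$. The walk $S$ then has negative drift, and $\Sigma_\infty<\infty$ almost surely.

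By (4.2), $P_n|\nabla f|\le C\,\mathbb E\min(1,e^{S_n})\le Ce^{-cn}$ on any fixed ball. If $b(x)=0$ and $u(x)$ is sufficiently negative, then $\liminf_nP_nf(x)\ge\frac34$. If $x'$ acts as a sufficiently long translation, then $P_nf(x')\le\frac14$ for all $n$. Apply (4.1) at $x$ and at $x'$.

*Case 2: $G$ is nonamenable.* Then $G$ has a noncompact simple quotient with trivial center. Hence $G$ has an irreducible proximal real representation of dimension at least two [BQ, Chapter 6]. It is strongly irreducible because $G$ is connected.

Let $d\le1$ be the usual distance on the corresponding projective space. The measure $\mu_1$ has full support and exponential moments. Under these hypotheses, Le Page's contraction theorem [BL, Chapter V] gives
$$\sup_{x,y}\mathbb E\,d(\xi_nx,\xi_ny)\le Ce^{-cn}.\tag{4.6}$$

Let $\nu$ be a $\mu_1$-stationary probability measure on the projective space. For Lipschitz $\phi$, put $F(g)=\int\phi(gx)\,d\nu(x)$. Then $F$ is bounded and $P_1F=F$, so $F\in\mathcal C$.

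Some such $F$ is nonconstant. Otherwise $\nu$ would be $G$-invariant, hence a point mass by (4.6), which contradicts irreducibility.

By (2.7), Lemma 3.2, the Cauchy–Schwarz inequality and stationarity,
$$|\nabla F(g)|^2\le C\int|F(gh)-F(g)|\,d\mu_1(h)\le C\iint d(gx,gy)\,d\nu(x)\,d\nu(y).$$
Fix $g$ with $\nabla F(g)\ne0$. Since $g$ acts by a Lipschitz map, (4.6) gives $P_n|\nabla F|(g)\le Ce^{-cn/2}$. But $\nabla P_nF(g)=\nabla F(g)$, and the bound follows. ∎

It remains to treat the hyperbolic plane. This is the group of maps $y\mapsto e^uy+b$, with $X_1=\partial_u$, $X_2=e^u\partial_b$ and left Haar measure. Here (2.2) reads $\mu_t=e^{-t/4}e^{-u/2}\mu_t^{\rm right}$. So (4.2) and (4.4), with $\sigma=\frac12$, give $P_n|\nabla f|\le Cn^{-3/2}e^{-n/4}$ on any fixed ball. The argument of Case 1 then shows that $K(t)\ge ct^{3/2}e^{t/4}$. Since $p_t(e)\asymp t^{-3/2}e^{-t/4}$ for $t\ge1$ [DaM], we have $K(t)\asymp1/p_t(e)$. This completes the proof of Theorem 2.1. ∎

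## 5. Consequences and possible extensions

Theorem 2.1 identifies the largest class of groups to which the theorem of [El] extends, and shows that no growth between bounded and linear occurs.

**Corollary 5.1.** *For a sublaplacian on a connected Lie group $G$, the following are equivalent:*

1. *(1.1) holds with a constant independent of $t$;*
2. *$\liminf_{t\to\infty}K(t)/t=0$;*
3. *$G$ has polynomial volume growth.*

For a sum of squares on an amenable group, the bound $K(t)\le C(1+t)$ has further consequences, which follow by standard arguments. For $t\ge1$:

- The measure $\mu_t$ satisfies the Cheeger inequality with constant $Ct$, by (3.9).
- It satisfies a logarithmic Sobolev inequality with constant $4\int_0^tK(s)^2\,ds\le Ct^3$, by the semigroup argument of [BBBC, Section 6].
- By Kuwada's duality [Ku], $x\mu_t$ and $y\mu_t$ can be coupled so that the two points are almost surely within distance $Ct\,|x^{-1}y|$.

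In case (d) we have not determined the exact exponential rate. Submultiplicativity shows that $\lim t^{-1}\log K(t)$ exists, and Theorem 2.1 places it in $(0,\lambda_0]$. It equals $\lambda_0$ on the hyperbolic plane. It is smaller on real hyperbolic space of dimension $d\ge6$, where curvature gives $K(t)\le e^{(d-1)t}$ and $\lambda_0=(d-1)^2/4$. The proof of Proposition 4.2 suggests looking for a formula in terms of contraction rates on the boundaries of $G$.

## References

[AS] E. Aïdékon, Z. Shi, Weak convergence for the minimal position in a branching random walk: a simple proof, *Period. Math. Hungar.* 61 (2010).

[Ba] D. Bakry, On Sobolev and logarithmic Sobolev inequalities for Markov semigroups, in *New Trends in Stochastic Analysis*, World Scientific, 1997.

[BBBC] D. Bakry, F. Baudoin, M. Bonnefont, D. Chafaï, On gradient bounds for the heat kernel on the Heisenberg group, *J. Funct. Anal.* 255 (2008).

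[Be] A. Beurling, On analytic extension of semigroups of operators, *J. Funct. Anal.* 6 (1970).

[BL] P. Bougerol, J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators*, Birkhäuser, 1985.

[Bo] N. Bourbaki, *Lie Groups and Lie Algebras*, Chapter I.

[BQ] Y. Benoist, J.-F. Quint, *Random Walks on Reductive Groups*, Springer, 2016.

[BY] F. Baudoin, G. Yang, Li–Yau inequalities on Dirichlet spaces, arXiv:2612.09973.

[DaM] E. B. Davies, N. Mandouvalos, Heat kernel bounds on hyperbolic space and Kleinian groups, *Proc. London Math. Soc.* 57 (1988).

[DM] B. Driver, T. Melcher, Hypoelliptic heat kernel inequalities on the Heisenberg group, *J. Funct. Anal.* 221 (2005).

[El] N. Eldredge, Gradient estimates for the subelliptic heat kernel on H-type groups, *J. Funct. Anal.* 258 (2010); arXiv:0904.1781.

[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

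[Gu1] Y. Guivarc'h, Croissance polynomiale et périodes des fonctions harmoniques, *Bull. Soc. Math. France* 101 (1973).

[Gu2] Y. Guivarc'h, Sur la loi des grands nombres et le rayon spectral d'une marche aléatoire, *Astérisque* 74 (1980).

[HL] J.-Q. Hu, H.-Q. Li, Gradient estimates for the heat semigroup on H-type groups, *Potential Anal.* 33 (2010).

[Je] J. W. Jenkins, Growth of connected locally compact groups, *J. Funct. Anal.* 12 (1973).

[Ka] T. Kato, A characterization of holomorphic semigroups, *Proc. Amer. Math. Soc.* 25 (1970).

[Ku] K. Kuwada, Duality on gradient estimates and Wasserstein controls, *J. Funct. Anal.* 258 (2010).

[Li] H.-Q. Li, Estimation optimale du gradient du semi-groupe de la chaleur sur le groupe de Heisenberg, *J. Funct. Anal.* 236 (2006).

[LP] É. Le Page, M. Peigné, A local limit theorem on the semi-direct product of $\mathbb R^{*+}$ and $\mathbb R^d$, *Ann. Inst. H. Poincaré Probab. Statist.* 33 (1997).

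[Me] T. Melcher, Hypoelliptic heat kernel inequalities on Lie groups, *Stochastic Process. Appl.* 118 (2008).

[Mi] E. Milman, On the role of convexity in isoperimetry, spectral gap and concentration, *Invent. Math.* 177 (2009).

[MS] P. Maheux, L. Saloff-Coste, Analyse sur les boules d'un opérateur sous-elliptique, *Math. Ann.* 303 (1995).

[MZ] S.-C. Mao, Y. Zhang, On gradient estimates of the heat semigroups on step-two Carnot groups, arXiv:2405.08605.

[PV] M. M. Peloso, M. Vallarino, Sobolev algebras on nonunimodular Lie groups, arXiv:1710.07566.

[SC] L. Saloff-Coste, Analyse sur les groupes de Lie à croissance polynômiale, *Ark. Mat.* 28 (1990).

[VSC] N. Th. Varopoulos, L. Saloff-Coste, T. Coulhon, *Analysis and Geometry on Groups*, Cambridge University Press, 1992.
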